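\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}
\newcommand{\pf}{\noindent{\bf Proof:} }
\DeclareMathOperator{\sech}{sech}

\begin{document}

\title[Determination of a singular operator from two spectra]
{On the determination of a second order differential operator with a regular singularity from two spectra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We ask whether the Dirichlet spectra of $-\partial_x^2+g(g-1)x^{-2}+q(x)$ on $(0,1)$, for two values of $g$, determine $q$. We prove that they do whenever they interlace, with no smallness assumption. In particular, every bounded radial potential in a ball is determined by the spectra of two consecutive, sufficiently large angular momenta. We also prove uniqueness near $q=0$ for every pair of distinct angular momenta. Finally, for consecutive angular momenta we show that uniqueness fails if a single interlacing inequality is dropped. Thus the conjecture of Rundell and Sacks is true near the zero potential and false in general.
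\end{abstract}

\maketitle

\section{Introduction}

A quantum system in an external background is usually studied through its spectral functions, such as the $\zeta$-function or the trace of the heat-kernel. For a singular background two questions arise: how the singularity shows up in these functions, and how much of the background they determine. The basic model for both is
\begin{equation}\label{H}
H_g(q)=-\frac{d^2}{dx^2}+\frac{g(g-1)}{x^2}+q(x),\qquad 0<x<1,
\end{equation}
with a Dirichlet condition at $x=1$. For $g=\ell+1$ it describes the states of angular momentum $\ell$ in a ball. Non-integer values of $g$ occur on cones and in the presence of a magnetic flux line.

The first question is well understood. Reference \cite{FMP} showed that the self-adjoint extensions of $H_g(0)$ produce $\zeta$-functions with poles at $g$-dependent positions, and this analysis was carried over to conic manifolds and general cone operators in \cite{KLP,GKM}.

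The second question is an inverse spectral problem. One spectrum does not determine $q$ \cite{PT,GR,S}. Two spectra corresponding to different \emph{boundary conditions} do, by Borg's theorem \cite{B} and its singular versions \cite{C,KST}. In a physical system, however, the boundary condition is fixed, and the available spectra correspond to different \emph{strengths of the singularity}. The conjecture that the spectra of two distinct angular momenta determine $q$ goes back to Rundell and Sacks \cite{RS}, who studied the linearization at $q=0$.

Earlier, reference \cite{CS} had shown that, if $\ell_2-\ell_1$ is odd, the set of potentials sharing both spectra is locally finite dimensional. Recently, reference \cite{GGHN} proved uniqueness near $q=0$ for $(\ell_1,\ell_2)=(0,1)$, $(1,2)$ and $(0,3)$, and global uniqueness from infinitely many angular momenta satisfying a M\"untz condition. To our knowledge, for two spectra there was neither a global uniqueness theorem nor a counterexample.

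\bigskip

In this article we prove three results. Let $\lambda_n$ and $\mu_n$ be the eigenvalues for $g_1$ and $g_2$, where $\frac12<g_1<g_2$, and put $\gamma=g_2(g_2-1)-g_1(g_1-1)$.

First, if
\begin{equation}\label{inter}
\mu_n\le\lambda_{n+1}+\gamma,\qquad n=1,2,\dots,
\end{equation}
then the two spectra determine $q$ among all square-integrable potentials (Theorem \ref{main}). Since $\lambda_n+\gamma<\mu_n$ always holds, Eq.\ (\ref{inter}) says that the sequences $\lambda_n+\gamma$ and $\mu_n$ interlace. It is a condition on the data alone. For any given bounded potential it holds for the angular momenta $\ell,\ell+1$ as soon as $\ell$ is large.

Second, for \emph{every} pair of distinct angular momenta, potentials near $q=0$ are distinguished by their two spectra (Theorem \ref{local}).

Third, for every pair of consecutive angular momenta there are two different potentials with the same two spectra (Theorem \ref{counter}). In these examples Eq.\ (\ref{inter}) fails only for $n=1$. The mechanism is simple. A narrow well located at $x_j$ contributes one level to each spectrum, and these levels differ by approximately $\gamma/x_j^2$. With two wells, the data do not say which levels belong together.

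For $\ell_2-\ell_1\ge2$ we do not decide whether uniqueness holds without restrictions.

\bigskip

Section \ref{op} collects known facts about $H_g(q)$. In Section \ref{kernels} we obtain an orthogonality relation between transformation kernels, from which we deduce the first result in Section \ref{interlacing}. Sections \ref{linear} and \ref{small} treat the linearized problem and small potentials. The counterexample is given in Section \ref{example}, and the estimates it requires are proved in two appendices.

\section{The operator and its spectrum}\label{op}

All potentials are real and belong to $\mathbf{L_2}(0,1)$, with norm $\|\cdot\|$. The letters $C,c$ denote positive constants. For $g>\frac12$ we take the Friedrichs extension at the origin, which selects the behavior $x^g$. This is the $D$-extension of \cite{FMP} if $g<\frac32$, and the only extension otherwise.

Let
\[
u_g(z)=\sqrt{\pi z/2}\,J_{g-\frac12}(z),\qquad v_g(z)=-\sqrt{\pi z/2}\,Y_{g-\frac12}(z).
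\]
With $\vartheta=z-\frac\pi2(g-1)$, these functions equal $\sin\vartheta+O(1/z)$ and $\cos\vartheta+O(1/z)$ for large $z$, and similarly for their derivatives. For all $z>0$,
\begin{equation}\label{prod}
u_g^2=\sin^2\vartheta+O\Big(\frac1{1+z}\Big),\qquad
u_gv_g=\sin\vartheta\cos\vartheta+O\Big(\frac1{1+z}\Big).
\end{equation}
The regular solution of energy $k^2$ is defined by
\begin{equation}\label{volt}
\begin{gathered}
\Phi(x,k)=u_g(kx)+\int_0^xG(x,t)\,q(t)\,\Phi(t,k)\,dt,\\
G(x,t)=k^{-1}\{u_g(kx)v_g(kt)-v_g(kx)u_g(kt)\}.
\end{gathered}
\end{equation}
Put $b(z)=z/(1+z)$. For $k>0$ one has $|G|\le Ck^{-1}b(kx)^gb(kt)^{1-g}$. Hence the term of degree $m$ in $q$ of the iteration series satisfies
\begin{equation}\label{born}
|\Phi^{(m)}(x,k;q)|\le\frac{C\,b(kx)^g}{m!}\Big(\frac Ck\int_0^x|q|\Big)^m .
\end{equation}

The eigenvalues are simple, and
\begin{equation}\label{asym}
\lambda_n(g,q)=j_{g-\frac12,n}^2+\int_0^1q+o(1),\qquad
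j_{g-\frac12,n}=\pi\Big(n+\frac{g-1}2\Big)+O(1/n),
\end{equation}
where $j_{\nu,n}$ are the positive zeros of $J_\nu$ \cite{C,KST}. They determine $\Phi(1,k)$, because $k^{-g}\Phi(1,k)$ is entire of order $\frac12$ in $k^2$ and $\Phi(1,k)=u_g(k)+O(1/k)$ for real $k$.

We will also use the inequalities of Ingham and Hilbert in the following form. If $k_n=\pi n+{\rm const}+o(1)$, then
\begin{equation}\label{ingham}
\sum_n\Big|\int_0^1f(x)e^{2ik_nx}dx\Big|^2+\sum_n\Big(\int_0^1\frac{|f(x)|}{1+nx}\,dx\Big)^2\le C\|f\|^2 .
\end{equation}

\section{The transformation kernels}\label{kernels}

Fix $\frac12<g_1<g_2$, and write $H_i=H_{g_i}(q)$, $\tilde H_i=H_{g_i}(\tilde q)$. Then
\[
H_2-H_1=\tilde H_2-\tilde H_1=w,\qquad w(x)=\gamma/x^2 .
\]
In this Section we assume that $H_i$ and $\tilde H_i$ have the same spectrum for $i=1,2$.

We use the classical transformation operators \cite[Ch.\ 1]{M} based at the regular endpoint,
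\[
(1+T_i)f(y)=f(y)+\int_y^1T_i(y,x)f(x)\,dx .
\]
On functions with $f(1)=0$ they preserve the Cauchy data at $1$ and satisfy $H_i(1+T_i)f=(1+T_i)\tilde H_if$. On the triangle $0<y\le x\le1$, their kernels solve
\begin{equation}\label{goursat}
(H_i)_yT_i=(\tilde H_i)_xT_i,\qquad T_i(y,1)=0,\qquad T_i(y,y)=\frac12\int_y^1(q-\tilde q).
\end{equation}
For $y\ge\varepsilon>0$ the kernels are continuous and have square-integrable first derivatives. In these norms they depend continuously on $q,\tilde q\in\mathbf{L_2}$, and they are smooth for smooth potentials. Double integrals below extend over the triangle.

\begin{lem}\label{weight}
$\displaystyle\iint y^{-2}\,T_i(y,x)^2\,dx\,dy<\infty$.
\end{lem}

\pf Let $g=g_i$, and let $k_n^2$ be a large common eigenvalue. Then
\[
T_i\tilde\Phi(\cdot,k_n)=c_n\Phi(\cdot,k_n)-\tilde\Phi(\cdot,k_n),\qquad c_n=\tilde\Phi'(1,k_n)/\Phi'(1,k_n).
\]
Since $v_g'(k_n)=O(1/n)$, Eqs.\ (\ref{volt}) and (\ref{born}) give
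\[
\Phi'(1,k_n)=u_g'(k_n)\Big\{k_n+\int_0^1(u_gv_g)(k_nt)\,q(t)\,dt\Big\}+O(1/n),
\]
and likewise for $\tilde\Phi$. By Eqs.\ (\ref{prod}) and (\ref{ingham}), $c_n=1+\epsilon_n/n$ with $\sum\epsilon_n^2<\infty$. Therefore
\[
|T_i\tilde\Phi(y,k_n)|\le\frac Cn\,b(ny)^g\,(|\epsilon_n|+\sqrt y).
\]
As $2g>1$, the integral of the square of this function against $y^{-2}dy$ is $O(\epsilon_n^2/n+n^{-2}\log n)$, which is summable. Each of the finitely many remaining eigenfunctions is mapped by $T_i$ to a function which is $O(y^g)$. Since $\|\tilde\Phi(\cdot,k_n)\|^2\to\frac12$, the Lemma follows from Parseval's identity in $x$. \qed

\bigskip

Let us define
\[
\Delta(y,x)=w(y)-w(x)\ge0,\qquad D=T_1-T_2,\qquad Y=\Delta\,T_2 .
\]
Notice that $D$ vanishes on the diagonal. Let $\tilde\phi_n$ be the normalized eigenfunctions of $\tilde H_1$, and put
\[
D_n(y)=\int_y^1D(y,x)\tilde\phi_n(x)\,dx,\qquad Y_n(y)=\int_y^1Y(y,x)\tilde\phi_n(x)\,dx .
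\]
The intertwining relations give $(H_1-\lambda_n)(1+T_1)\tilde\phi_n=0$ and $(H_1-\lambda_n)(1+T_2)\tilde\phi_n=(T_2w-wT_2)\tilde\phi_n$. Hence
\begin{equation}\label{Dn}
(H_1-\lambda_n)D_n=Y_n,\qquad D_n(1)=D_n'(1)=0,
\end{equation}
and by Lemma \ref{weight},
\begin{equation}\label{sums}
\sum_n\big(\|D_n/y\|^2+\|yY_n\|^2\big)<\infty .
\end{equation}

We also need to control $D_n'$. Let $\|\cdot\|_\varepsilon$ be the norm of $\mathbf{L_2}(\varepsilon,2\varepsilon)$, with $\varepsilon$ small. If $|\lambda_n|\varepsilon^2\le1$, the inequality $\|f'\|_\varepsilon\le C(\varepsilon^{-1}\|f\|_\varepsilon+\varepsilon\|f''\|_\varepsilon)$ and Eq.\ (\ref{Dn}) give
\begin{equation}\label{low}
\|D_n'\|_\varepsilon\le C\big(\|D_n/y\|_\varepsilon+\|yY_n\|_\varepsilon\big).
\end{equation}
Here the term containing $q$ has been absorbed by means of $\sup|f|\le\varepsilon^{-1/2}\|f\|_\varepsilon+\varepsilon^{1/2}\|f'\|_\varepsilon$.

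If $\lambda_n\varepsilon^2>1$, the integral over $(\varepsilon,1)$ of the modulus of the total potential is $O(\sqrt{\lambda_n})$. Gronwall's inequality, started at $y=1$, then gives $|D_n'|\le C\int_\varepsilon^1|Y_n|\le C\varepsilon^{-1/2}\|yY_n\|$ on $(\varepsilon,1)$. Combining both cases with Eq.\ (\ref{sums}), we get
\begin{equation}\label{Dy}
\iint_{\varepsilon<y<2\varepsilon}(\partial_yD)^2=\sum_n\|D_n'\|_\varepsilon^2\le C
\end{equation}
uniformly in $\varepsilon$.

\begin{lem}\label{orth}
$\displaystyle\iint\Delta\,T_1T_2\,dx\,dy=0$.
\end{lem}

\pf For arbitrary smooth potentials, Eq.\ (\ref{goursat}) implies
\[
\Delta\,T_1T_2=\partial_x(T_2\partial_xT_1-T_1\partial_xT_2)-\partial_y(T_2\partial_yT_1-T_1\partial_yT_2).
\]
Multiply by a cutoff $\chi(y)$ which vanishes for $y<\varepsilon$, equals $1$ for $y>2\varepsilon$ and satisfies $\chi^{(j)}=O(\varepsilon^{-j})$. Upon integration, the boundary terms at $x=1$ vanish. Those on the diagonal combine into tangential derivatives, and cancel because $T_1=T_2$ there. We are left with
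\[
\iint\chi\,\Delta\,T_1T_2=\iint\chi'\,(T_1\partial_yD-D\,\partial_yT_1)=\iint T_1\,(2\chi'\partial_yD+\chi''D).
\]
By continuity this identity holds for potentials in $\mathbf{L_2}$. For our $q,\tilde q$, Lemma \ref{weight} and Eq.\ (\ref{Dy}) bound the right hand side by $C\big(\iint_{y<2\varepsilon}y^{-2}T_1^2\big)^{1/2}$, which tends to zero with $\varepsilon$. \qed

\section{Interlacing spectra}\label{interlacing}

Put $w_0=w-\gamma$, which is positive on $(0,1)$. The interlacing condition enters through the next Lemma. Its integral is the fourth order quadratic form used in the theory of transmission eigenvalues \cite{RyS}, and the proof is an identity of Picone type.

\begin{lem}\label{picone}
In the setting of Section \ref{kernels}, suppose that $n=1$ or $\mu_{n-1}\le\lambda_n+\gamma$. Then
\[
\int_0^1\frac{Y_n\,(Y_n+w_0D_n)}{w_0}\,dy\ge0 .
\]
\end{lem}

\pf Let $\phi\sim y^{g_1}$ and $\psi\sim y^{g_2}$ solve $H_1\phi=\lambda_n\phi$ and $(H_1+w_0)\psi=\lambda_n\psi$. Their Wronskian $W=\phi\psi'-\phi'\psi$ satisfies $W'=w_0\phi\psi$, and $W\sim(g_2-g_1)y^{g_1+g_2-1}$ at the origin.

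We claim that $W>0$ on $(0,1)$. Let $\theta_1,\theta_2$ be the Pr\"ufer angles of $\phi,\psi$, both starting from $0$, so that $W$ has the sign of $\sin(\theta_1-\theta_2)$. Sturm's comparison theorem gives $\theta_1>\theta_2$. If $\theta_1-\theta_2$ reached $\pi$ at an interior point, the same theorem would give $\theta_1(1)>\theta_2(1)+\pi$. But $\theta_1(1)=n\pi$, while $\theta_2(1)\ge(n-1)\pi$ by hypothesis, since $H_2\psi=(\lambda_n+\gamma)\psi$. This proves the claim.

Put $P=\phi D_n'-\phi'D_n$ and $R=\psi D_n'-\psi'D_n$. Then
\[
P'=-\phi Y_n,\qquad R'=-\psi\,(Y_n+w_0D_n),\qquad WD_n=\psi P-\phi R,
\]
from which
\begin{equation}\label{square}
\frac{Y_n(Y_n+w_0D_n)}{w_0}=\Big(\frac{PR}W\Big)'+\frac1{w_0}\Big(Y_n+\frac{w_0\psi P}W\Big)^2 .
\end{equation}

It remains to see that $PR/W$ gives no boundary terms. Near the origin, $|PR/W|\le Cy\,(|D_n'|+|D_n|/y)^2$. By Eqs.\ (\ref{sums}) and (\ref{low}), this tends to zero along a sequence $y\to0$. At $y=1$ we have $P=R=0$, which is enough if $W(1)\ne0$. If $W(1)=0$, both $\phi$ and $\psi$ have a simple zero at $1$, and $W$ vanishes exactly to fourth order. Since $Y_n=O((1-y)^3)$, we then have $P,R=O((1-y)^5)$, and again $PR/W\to0$. \qed

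\begin{thm}\label{main}
Let $\frac12<g_1<g_2$ be real numbers and $q\in\mathbf{L_2}(0,1)$. Suppose that the spectra of $H_{g_1}(q)$ and $H_{g_2}(q)$ satisfy Eq.\ (\ref{inter}). Then no other potential in $\mathbf{L_2}(0,1)$ has these two spectra.
\end{thm}

\pf Let $\tilde q$ have the same spectra. Sum the inequalities of Lemma \ref{picone} over $n$ and use Parseval's identity. All sums and integrals converge absolutely, by Lemma \ref{weight} and $\Delta\le w_0(y)$. Since $\Delta=w_0(y)-w_0(x)$, we get
\[
0\le\iint\Big\{\frac{\Delta^2T_2^2}{w_0(y)}+\Delta\,T_2\,(T_1-T_2)\Big\}
=\iint\Delta\,T_1T_2-\iint\Delta\,\frac{w_0(x)}{w_0(y)}\,T_2^2 .
\]
The first term on the right vanishes by Lemma \ref{orth}. Hence $T_2\equiv0$, and its diagonal values in Eq.\ (\ref{goursat}) give $q=\tilde q$. \qed

\begin{cor}
The spectra for $g_1$ and $g_2$ determine $q$ among all potentials in $\mathbf{L_2}(0,1)$ in each of the following cases:
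\begin{itemize}
\item[(a)] $g_1<g_2\le g_1+2$ and $\sup q-\inf q\le4g_1+2$;
\item[(b)] $q$ is arbitrary, and $g_2-g_1>0$ is sufficiently small, depending on $q$ and $g_1$.
\end{itemize}
\end{cor}

\pf The zeros of $J_\nu$ and $J_{\nu+2}$ interlace \cite[\S15.22]{W}. Together with $x^{-2}\ge1$, this gives
\[
\lambda_n(g_2,0)+(4g_1+2-\gamma)\le\lambda_n(g_1+2,0)<\lambda_{n+1}(g_1,0).
\]
In case (a), Eq.\ (\ref{inter}) now follows from the min-max principle.

For (b), Eq.\ (\ref{asym}) gives $\lambda_n(g_1+1,q)<\lambda_{n+1}(g_1,q)$ for all large $n$. The eigenvalues increase continuously with $g$. So Eq.\ (\ref{inter}) holds for these $n$ when $g_2\le g_1+1$, and for the finitely many others when $g_2$ is close to $g_1$. \qed

\bigskip

In particular, a bounded radial potential is determined by the spectra of the angular momenta $\ell$ and $\ell+1$, or $\ell$ and $\ell+2$, whenever $4\ell+6\ge\sup q-\inf q$.

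\section{The linearized problem}\label{linear}

For $g_2-g_1>2$, Eq.\ (\ref{inter}) fails for large $n$, and a different method is needed. From now on the values of $g$ are positive integers. We will connect $g_1$ with $g_2$ through all the intermediate values. The link is provided by the recurrence relations
\begin{equation}\label{ladder}
(g-z\partial_z)u_g=z\,u_{g+1},\qquad(g+z\partial_z)u_{g+1}=z\,u_g,
\end{equation}
which also underlie the transformations used in \cite{GR,RS}.

Given a real perturbation $\eta$ of $q=0$, put $a(x)=\frac12\int_0^x\eta$. Suppose first that $a$ is an even polynomial divisible by $x^{2g}$. Such $\eta$ are dense in $\mathbf{L_2}(0,1)$. For $m\ge g$, the coefficient of $k^{2m}$ in $u_g(kx)u_g(ky)$ is a homogeneous polynomial of degree $2m$, divisible by $(xy)^g$. It does not vanish on the diagonal, since all its terms have the same sign. So there is a unique linear combination $K(x,y)$ of these polynomials with $K(x,x)=a(x)$, and it satisfies
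\begin{equation}\label{wave}
K_{xx}-K_{yy}+g(g-1)(y^{-2}-x^{-2})K=0 .
\end{equation}
We define $A_g(y)=K(1,y)$ and $N_g(y)=K_x(1,y)$.

\begin{lem}\label{AN}
One has $c\|\eta\|\le\|A_g'\|+\|N_g\|\le C\|\eta\|$, so that $A_g$ and $N_g$ are defined by continuity for all $\eta\in\mathbf{L_2}(0,1)$. Moreover, $A_g(0)=0$, $A_g(1)=a(1)$ and
\begin{equation}\label{first}
\int_0^1A_g(y)\,u_g(ky)\,dy=\Phi^{(1)}(1,k;\eta).
\end{equation}
\end{lem}

\pf Put
\[
E(x)=\int_0^x\big\{K_x^2+K_y^2+g(g-1)(y^{-2}-x^{-2})K^2\big\}dy,\qquad
S(x)=xE+2\int_0^xyK_xK_y\,dy .
\]
From Eq.\ (\ref{wave}) one finds
\[
E'=a'^2+\frac{2g(g-1)}{x^3}\int_0^xK^2dy,\qquad S'=2x\,a'^2 .
\]
Since $S\ge\int_0^x(x-y)K_y^2\,dy$ and $K(x,0)=0$, the Schwarz inequality gives $\int_0^xK^2dy\le xS(x)$. Hence
\[
\|a'\|^2\le E(1)\le\{1+4g(g-1)\}\|a'\|^2,
\]
and the norm estimate follows from Hardy's inequality.

By Eq.\ (\ref{wave}), $f(x)=\int_0^xK(x,y)u_g(ky)\,dy$ solves $(H_g(0)-k^2)f=-\eta(x)u_g(kx)$ and is $o(x^g)$. Thus $f=\Phi^{(1)}$, which proves Eq.\ (\ref{first}). \qed

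\begin{lem}\label{back}
Let $p=\dfrac{1+3y^2}{y(1-y^2)}$ and $r=\dfrac{3+y^2}{1-y^2}$. For every $\eta\in\mathbf{L_2}(0,1)$,
\begin{equation}\label{BT}
N_g=A_{g+1}'+g\,(pA_{g+1}-rA_g),\qquad N_{g+1}=A_g'-g\,(pA_g-rA_{g+1}).
\end{equation}
\end{lem}

\pf Put $U=k\,u_{g+1}(kx)u_g(ky)$ and $V=k\,u_g(kx)u_{g+1}(ky)$. By Eq.\ (\ref{ladder}),
\begin{align*}
K^-&:=(2g-k\partial_k)\,u_g(kx)u_g(ky)=xU+yV,\\
K^+&:=(2g+k\partial_k)\,u_{g+1}(kx)u_{g+1}(ky)=xV+yU .
\end{align*}
These functions agree on the diagonal. So, for $m\ge g+1$, their coefficients of $k^{2m}$ are the kernels for $g$ and $g+1$ of the same nonzero multiple of $x^{2m}$. By density, it suffices to check Eq.\ (\ref{BT}) for $K^\mp$.

Again by Eq.\ (\ref{ladder}), $(\partial_x+g/x)U=(\partial_y+g/y)V$ and $(\partial_x-g/x)V=(\partial_y-g/y)U$. Since $K^-\pm K^+=(x\pm y)(U\pm V)$, these relations become
\[
(\partial_x\mp\partial_y)(K^-\pm K^+)=\mp\frac{g\,(x\pm y)^2}{xy\,(x\mp y)}\,(K^-\mp K^+).
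\]
Their sum and difference at $x=1$ give Eq.\ (\ref{BT}). \qed

\bigskip

Equating the two expressions for $N_g$, we obtain for $g\ge2$
\begin{equation}\label{chain}
A_{g+1}'-A_{g-1}'+p\,\{gA_{g+1}+(g-1)A_{g-1}\}=(2g-1)\,rA_g .
\end{equation}

\begin{lem}\label{apriori}
Let $g_1<g_2$ be positive integers. Suppose that $\int_0^1\eta=0$, and that $A_{g_i}$ belongs to the domain of $H_{g_i}(0)$ for $i=1,2$. Then
\[
\|\eta\|\le C\mathcal N,\qquad\mathcal N:=\|H_{g_1}(0)A_{g_1}\|+\|H_{g_2}(0)A_{g_2}\| .
\]
\end{lem}

\pf All the $A_g$ vanish at both endpoints. By Lemmas \ref{AN} and \ref{back} and Hardy's inequality,
\begin{equation}\label{etaA}
\|\eta\|\le C\big(\|A_{g_1}'\|+\|A_{g_1+1}'\|\big).
\end{equation}
This settles the case $g_2=g_1+1$. Otherwise, let $\mathbf A=(A_g)_{g_1<g<g_2}$ and write Eq.\ (\ref{chain}) as
\begin{equation}\label{system}
J\mathbf A'=r\,Q\,\mathbf A+F .
\end{equation}
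Here $J$ is constant and antisymmetric. The matrix $Q(y)$ is symmetric and tridiagonal, with $Q_{gg}=2g-1$ and $Q_{g,g+1}=-gp/r$. The vector $F$ collects the terms containing $A_{g_1}$ and $A_{g_2}$. By Hardy's inequality, its norm in the Sobolev space $H^1(\frac12,1)$ is at most $C\mathcal N$.

If $g_2-g_1$ is odd, $J$ is invertible. If it is even, the kernel of $J$ is spanned by $e=(1,0,1,\dots,0,1)$, and $(e,Qe)>0$ for all $y$. In that case a vector $\xi$ is determined by $J\xi$ and $(Qe,\xi)$.

\smallskip\noindent\emph{Near $y=1$.} The matrix $Q$ is smooth and positive definite on some interval $[y_0,1]$, because
\[
(\xi,Q(1)\xi)=\sum_{g=g_1}^{g_2-1}g\,(\xi_{g+1}-\xi_g)^2,\qquad\xi_{g_1}=\xi_{g_2}=0 .
\]
Put $h=r^{-1}Q^{-1}F$ and $Z=\mathbf A+h$, so that $J\mathbf A'=rQZ$ and $Z(1)=0$. The antisymmetry of $J$ gives $(\mathbf A',QZ)=0$, and hence
\[
(Z,QZ)'=(Z,Q'Z)+2(h',QZ).
\]
Gronwall's inequality yields $|Z(y)|\le C\int_y^1|h'|$. By Hardy's inequality, $J\mathbf A'$ is then bounded by $C\mathcal N$ in $\mathbf{L_2}(y_0,1)$. In the even case, differentiating $(Qe,Z)=0$ gives the same bound for $(Qe,\mathbf A')$. Thus
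\begin{equation}\label{near1}
\|\mathbf A\|_{H^1(y_0,1)}\le C\mathcal N .
\end{equation}

\smallskip\noindent\emph{Away from $y=1$.} Let $\mathcal K=\mathcal N+\|\mathbf A\|$, and let $\chi$ be any smooth function with compact support in $[0,1)$. The Hankel transform $\mathcal H_gf(k)=\int_0^\infty f(y)u_g(ky)\,dy$ is a multiple of a unitary map. For $f(0)=0$, the norm of $k\mathcal H_gf$ is equivalent to that of $f'$. By Eqs.\ (\ref{ladder}) and (\ref{chain}),
\begin{equation}\label{hankel}
k\,\mathcal H_{g+1}(\chi A_{g+1})+k\,\mathcal H_{g-1}(\chi A_{g-1})
=\mathcal H_g\big\{(2g-1)\chi rA_g+\chi_+A_{g+1}+\chi_-A_{g-1}\big\},
\end{equation}
where $\chi_\pm$ are functions of the same type as $\chi$. The right hand side is $O(\mathcal K)$ in $\mathbf{L_2}$. Therefore $\|\chi A_g\|_{H^1}\le C\mathcal K$ whenever $g$ has the parity of $g_1$ or of $g_2$.

If $g_2-g_1$ is even, the values $g=g_1+1+2j$ remain. For these, put $f_j=(-1)^jk\,\mathcal H_g(\chi rA_g)$. Eq.\ (\ref{hankel}), with $g+1$ in place of $g$ and $\chi r$ in place of $\chi$, shows that $f_{j+1}-f_j=O(\mathcal K)$. Next multiply Eq.\ (\ref{hankel}) by $(-1)^jk$ and sum over $j$. The left hand side telescopes to terms bounded by $C\mathcal N$, and the terms with $\chi_\pm$ have just been estimated. Hence $\sum_j(2g_1+1+4j)f_j=O(\mathcal K)$. As the coefficients are positive, each $f_j$ is $O(\mathcal K)$.

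Together with Eqs.\ (\ref{etaA}) and (\ref{near1}), this proves $\|\eta\|\le C(\mathcal N+\|\mathbf A\|)$.

\smallskip\noindent\emph{Conclusion.} The map $\eta\mapsto\mathbf A\in\mathbf{L_2}$ is compact. If the Lemma were false, a weak limit would therefore give $\eta\ne0$ with $A_{g_1}=A_{g_2}=0$. Then $F=0$, and $\mathbf A=0$ near $y=1$ by Eq.\ (\ref{near1}). On compact subsets of $(0,1)$, Eq.\ (\ref{system}) implies $|\mathbf A'|\le C|\mathbf A|$; in the even case one also uses the derivative of $(Qe,\mathbf A)=0$. So $\mathbf A\equiv0$, and Eq.\ (\ref{etaA}) gives $\eta=0$, a contradiction. \qed

\section{Small potentials}\label{small}

\begin{thm}\label{local}
For any positive integers $g_1<g_2$ there is $\varepsilon>0$ with the following property. If $\|q\|,\|\tilde q\|<\varepsilon$, and $H_{g_i}(q)$ and $H_{g_i}(\tilde q)$ have the same spectrum for $i=1,2$, then $q=\tilde q$.
\end{thm}

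\pf Put $\eta=\tilde q-q$. By Eq.\ (\ref{asym}), $\int_0^1\eta=0$. Let $g=g_i$. Since $\Phi(1,k)=\tilde\Phi(1,k)$, Eq.\ (\ref{first}) gives
\begin{equation}\label{rem}
\int_0^1A_g(y)\,u_g(ky)\,dy=\sum_{m\ge2}\big\{\Phi^{(m)}(1,k;q)-\Phi^{(m)}(1,k;\tilde q)\big\}.
\end{equation}
We evaluate this at $k=k_n=j_{g-\frac12,n}$. As in Eq.\ (\ref{born}), the terms with $m\ge3$ add up to $O(k_n^{-3}\varepsilon\|\eta\|)$. For $m=2$, since $u_g(k)=0$,
\[
k^2\Phi^{(2)}(1,k;q)=-v_g(k)\iint_{t<x}q(x)q(t)\big\{u_g^2(kx)(u_gv_g)(kt)-(u_gv_g)(kx)u_g^2(kt)\big\}.
\]
By Eq.\ (\ref{prod}), the expression in braces equals
\[
\tfrac14\big\{\sin2k(x-t)+(-1)^g(\sin2kx-\sin2kt)\big\}+O\big((1+kt)^{-1}\big).
\]
Each sine produces the Fourier transform of a square-integrable function on $(0,1)$. By Eq.\ (\ref{ingham}), the sequence $k_n^2\Phi^{(2)}(1,k_n;q)$ thus comes from a bounded bilinear map $\mathbf{L_2}\times\mathbf{L_2}\to\ell_2$.

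Consequently, $k_n^2$ times the right hand side of Eq.\ (\ref{rem}) has $\ell_2$-norm at most $C\varepsilon\|\eta\|$. The functions $u_g(k_ny)$ are the eigenfunctions of $H_g(0)$. So $A_g$ belongs to the domain of this operator, and $\mathcal N\le C\varepsilon\|\eta\|$. For small $\varepsilon$, Lemma \ref{apriori} forces $\eta=0$. \qed

\section{Two potentials with the same spectra}\label{example}

In this Section $g_1=g$ is a positive integer and $g_2=g+1$, so that $w=2g/x^2$. Let $\phi_n$ and $\psi_m$ be the normalized eigenfunctions of $H_g(q)$ and $H_{g+1}(q)$.

We use the following known result (\cite{PT} for $g=1$, \cite{GR} for $g=2$, \cite{S} for all integers). Let $\nu_n(q)$ be the logarithm of the modulus of $\phi_n'(1)/\lim_{x\to0}x^{-g}\phi_n(x)$. Then
\[
q\mapsto\Big(\int_0^1q,\ \ \lambda_n(g,q)-\lambda_n(g,0)-\int_0^1q,\ \ n\,(\nu_n(q)-\nu_n(0))\Big)
\]
is a real analytic local diffeomorphism from $\mathbf{L_2}(0,1)$ into $\mathbb R\times\ell_2\times\ell_2$. In these coordinates, $\partial q/\partial\nu_n$ is a fixed nonzero multiple of $(\phi_n^2)'$. Hence the variation of the second spectrum, with the first one held fixed, is governed by the matrix
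\begin{equation}\label{M}
M_{mn}=\int_0^1(\phi_n^2)'\,\psi_m^2\,dx .
\end{equation}

\begin{lem}\label{free}
For $q=0$, the matrix $(M_{mn}/\sqrt{\lambda_n})$ is an isomorphism of $\ell_2$.
\end{lem}

\pf Let $\eta=\sum f_n(\phi_n^2)'/\sqrt{\lambda_n}$ be a finite sum. Its kernel for the index $g$ is $K=\frac12\sum f_n\phi_n(x)\phi_n(y)/\sqrt{\lambda_n}$. Since $\phi_n'(1)^2=2\lambda_n$, we have $A_g=0$ and $N_g=\sum\pm f_n\phi_n/\sqrt2$. By Eq.\ (\ref{BT}),
\[
(\partial_y+gp)A_{g+1}=N_g .
\]
The operator $\partial_y+gp$ is an isomorphism from $H_0^1(0,1)$ onto $\mathbf{L_2}$. Indeed, its inverse is $N\mapsto\sigma^{-1}\int_0^y\sigma N$ with $\sigma=y^g(1-y^2)^{-2g}$, which is bounded by Hardy's inequalities. Finally, Eq.\ (\ref{first}) gives $\int\eta\,\psi_m^2=\pm\sqrt{2\mu_m}\,(A_{g+1},\psi_m)$, and the right hand side defines an isomorphism from $H_0^1$ onto $\ell_2$. \qed

\bigskip

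We now place two deep reflectionless (P\"oschl--Teller) wells at $x_1=\frac12$ and $x_2=\frac34$. Fix $\chi_0\in\mathcal C_0^\infty(\frac14,1)$, equal to $1$ on $[\frac38,\frac78]$. For large $\kappa$ and $-1\le s\le1$, let
\begin{equation}\label{qs}
\begin{gathered}
q_s(x)=-2\chi_0(x)\sum_{j=1}^2\kappa_j^2\sech^2\kappa_j(x-x_j),\\
\kappa_1=\kappa,\qquad\kappa_2^2=\kappa^2+s-g(g+1)(x_1^{-2}-x_2^{-2}).
\end{gathered}
\end{equation}
As $s$ goes from $-1$ to $1$, the two lowest states of $H_{g+1}(q_s)$ exchange wells, while those of $H_g(q_s)$ do not. The consequences for $M$ are given by the next Lemma, proved in Appendix \ref{wells}.

\begin{lem}\label{two}
For $q=q_s$ and $\kappa\to\infty$ the following holds.
\begin{itemize}
\item[(i)] Uniformly in $s$, the matrix $(M_{m+2,n+2}/\sqrt{\lambda_{n+2}})_{m,n\ge1}$ converges in operator norm to that of Lemma \ref{free}. For large $\kappa$, $\mu_n<\lambda_{n+1}$ for all $n\ge2$.
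\item[(ii)] For $s=\pm1$, the entries $M_{mn}$ with exactly one index in $\{1,2\}$ have $\ell_2$-norm $O(\kappa^{-3/2})$.
\item[(iii)] With $\beta_j=w'(x_j)/4$, the block $\kappa\,(M_{mn})_{m,n\le2}$ tends to $\left(\begin{smallmatrix}\beta_1&0\\0&\beta_2\end{smallmatrix}\right)$ for $s=-1$, and to $\left(\begin{smallmatrix}0&\beta_2\\\beta_1&0\end{smallmatrix}\right)$ for $s=1$.
\end{itemize}
\end{lem}

\begin{thm}\label{counter}
For every positive integer $g$ there are two different potentials, $q\in\mathcal C_0^\infty(0,1)$ and $\tilde q\in\mathbf{L_2}(0,1)$, which have the same spectrum for $g$ and the same spectrum for $g+1$. These spectra satisfy Eq.\ (\ref{inter}) for all $n\ge2$.
\end{thm}

\pf Fix a large $\kappa$. Starting from $q_s$, keep $\int q$ and all the $\lambda_n$ fixed, and change $(\nu_1,\nu_2)$ by a small vector $t\in\mathbb R^2$. By Lemmas \ref{free} and \ref{two}(i) and the implicit function theorem, the $\nu_n$ with $n\ge3$ can be adjusted, in a locally unique way, so that all the $\mu_m$ with $m\ge3$ keep their values. The resulting potential $q_{s,t}$ is defined for $t$ in a disc independent of $s$, and is continuous in $(s,t)$. Put
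\[
F_s(t)=(\mu_1,\mu_2)(q_{s,t})-(\mu_1,\mu_2)(q_s)\in\mathbb R^2 .
\]

Up to a fixed factor, $dF_s(0)$ is the Schur complement in $M$ of the block $m,n\ge3$. For $s=\pm1$ it differs from $(M_{mn})_{m,n\le2}$ by $O(\kappa^{-3})$, according to Lemma \ref{two}(i) and (ii). By (iii), the determinants of $dF_{-1}(0)$ and $dF_1(0)$ have opposite signs.

Therefore $F_{-1}$ and $F_1$ have different winding numbers on a small circle $|t|=\delta$, and $F_s(t)=0$ for some $s$ and some $t$ on this circle. We take $q=q_s$ and $\tilde q=q_{s,t}$. They differ because their coordinates $(\nu_1,\nu_2)$ do. \qed

\appendix

\section{Evaluation of the matrix elements}\label{elements}

Let $\phi$ and $\psi$ be regular solutions for $H_g(q)$ and $H_{g+1}(q)$, with energies $\lambda$ and $\mu=\lambda+\omega$. Then
\begin{equation}\label{W}
W:=\phi\psi'-\phi'\psi=\int_0^x(w-\omega)\phi\psi,\qquad
(\phi^2)'\psi^2=\tfrac12(\phi^2\psi^2)'-\phi\psi W .
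\end{equation}
Wherever $w(X)\ne\omega$, we define
\begin{equation}\label{I}
I(X)=-\int_0^X\phi\psi W\,dx-\frac{W(X)^2}{2(\omega-w(X))},\qquad\text{so that}\quad I'=\frac{W^2|w'|}{2(\omega-w)^2}.
\end{equation}
For $\phi=\phi_n$ and $\psi=\psi_m$ we have $W(1)=0$. Hence $M_{mn}=-\int_0^1\phi\psi W$, which equals $I(1)$ if $w(1)\ne\omega$. Inserting $2W=\big(\int_0^x-\int_x^1\big)(w-\omega)\phi\psi$, we also get
\begin{equation}\label{double}
M_{mn}=-\frac12\iint_{y<x}\{w(y)-w(x)\}\,(\phi\psi)(x)\,(\phi\psi)(y)\,dx\,dy .
\end{equation}

Now take the free solutions $\phi=u_g(kx)$ and $\psi=u_{g+1}(k'x)$ on the half-line. By scaling, $I(\infty)$ depends only on $\rho=k'/k$. We call it $\mathcal I(\rho)$. It is continuous for $\rho\ne1$, and we claim that
\begin{equation}\label{Irho}
\mathcal I(\rho)=\frac1{4(1-\rho)}+\mathcal R(\rho),\qquad|\mathcal R(\rho)|\le C\,|1-\rho^2|^{-1/2}.
\end{equation}
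To see this put $k=1$, so that $\omega=\rho^2-1$ and $|W|\le C(1+\rho)$.

For $\rho\le\frac12$ we have $\omega\le-\frac34$, and $\mathcal I=\int_0^\infty I'=O(1)$.

For $\rho\ge2$, fix $X$ with $w(X)=1$. Then $\mathcal I-I(X)=O(\rho^{-2})$. By Eqs.\ (\ref{prod}) and (\ref{W}),
\[
I(X)=\tfrac12\phi(X)^2\big\{1-u_{g+1}(\rho X)^2-u_{g+1}'(\rho X)^2\big\}+O(1/\rho)=O(1/\rho).
\]

For $\frac12<\rho<2$, take $X=2\sqrt{g/|\omega|}$. For $x\ge X$ we have $w\le|\omega|/2$ and $W=\cos((\rho-1)x)+O(|\omega|+1/x)$, so that $W^2=1+O(|\omega|x)$. Insert this in $\mathcal I=I(X)+\int_X^\infty I'$. The constant $1$ contributes $-1/(2\omega)$, and all the other terms are $O(|\omega|^{-1/2})$. This proves Eq.\ (\ref{Irho}).

\section{The two wells}\label{wells}

Here we prove Lemma \ref{two}. Constants are independent of $\kappa$ and $s$. Put $\tau_j=\tanh\kappa_j(x-x_j)$. We use the fact that $\partial_x-\kappa_j\tau_j$ maps solutions of $-f''=zf$ to solutions, with the same energy, for the potential $-2\kappa_j^2(1-\tau_j^2)$. On each of the intervals $[\frac14,\frac58]$ and $[\frac58,1]$, the total potential differs from one such well by a bounded function.

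\subsection{The positive eigenvalues}

For bounded $z$, the solutions $(\kappa_j^{-1}\partial_x-\tau_j)f$ are bounded. They show that the transfer matrix across $|x-x_j|\le\kappa^{-1/2}$ tends to minus the identity. Hence the eigenvalues in any bounded interval converge to those of $q=0$. The eigenfunctions converge boundedly almost everywhere to the free ones, with a change of sign at each $x_j$.

For $z=k^2$ with $k$ large, variation of constants shows that the regular solution has the form $\Phi=\Im(Ze)$ on $[\frac14,1]$, where
\[
e(x)=e^{ikx}\prod_{j=1}^2\frac{k+i\kappa_j\tau_j}{k-i\kappa_j},\qquad
Z(x)=e^{-i\pi(g-1)/2}+O(1/k).
\]
The error is uniform because the corresponding solution for a single well has modulus at most $1$, and its Wronskian with its conjugate has modulus $2k$. In particular,
\begin{equation}\label{bounds}
|\Phi|\le C,\qquad|\Phi'|\le Ck+C\kappa\sum_j(1-\tau_j^2),\qquad\|\Phi\|^2=\tfrac12+O(k^{-1}+\kappa^{-1}).
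\end{equation}
The first two bounds also hold for $k$ in compact subsets of $(0,\infty)$.

The argument of $Ze$ is increasing and counts the zeros of $\Phi$. Write $k_n^2=\lambda_{n+2}$, $k_m'^2=\mu_{m+2}$ and $\alpha(k)=2\sum_j\arctan(k/\kappa_j)$. Evaluating this argument at $x=1$, we get
\begin{equation}\label{nodes}
\begin{aligned}
k_n-\alpha(k_n)&=\pi\big(n+\tfrac{g-1}2\big)+O(1/n),\\
k_m'-\alpha(k_m')&=\pi\big(m+\tfrac g2\big)+O(1/m).
\end{aligned}
\end{equation}
Notice that $0\le\alpha\le2\pi$ and $\alpha'=O(1/\kappa)$.

Combining both energy ranges, we see that each operator has exactly two negative eigenvalues. The ratios of $k_n$, $k_m'$ and the norms of the corresponding regular solutions to their free values tend to $1$, uniformly in the index. Moreover, $k_n'<k_{n+1}$ and $|k_n-k_m'|\ge c(1+|n-m|)$.

\subsection{Proof of (i)}

Let $\phi,\psi$ be the regular solutions with momenta $k=k_n$ and $k'=k_m'$. Then
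\[
\int_{1/4}^1W^2\,dx\le C(k+k')^2 .
\]
Indeed, Eq.\ (\ref{bounds}) gives $|W|\le C(k+k')$, unless $k+k'<\kappa$ and $|x-x_j|<\kappa^{-1}\log\kappa$. In that case $|W'|\le C\kappa(k+k')$, so that $|W|\le C(k+k')\log\kappa$ on this short interval.

The solutions are free on $(0,\frac14]$. Apply Eq.\ (\ref{I}) to them on $[\frac14,1]$, and to the free solutions on $[\frac14,\infty)$. Except for finitely many pairs $(m,n)$, this gives
\begin{equation}\label{split}
\|\phi\|^2\|\psi\|^2\,\frac{M_{m+2,n+2}}{k_n}=\frac1{4(k_n-k_m')}+\frac{\mathcal R(k_m'/k_n)}{k_n}+O\Big(\frac1{n(1+|n-m|)^2}\Big).
\end{equation}
The same formula, without the shift of indices, holds for $q=0$. Each individual entry converges to its free value by Eq.\ (\ref{double}), since the changes of sign cancel in $\phi\psi$. It remains to prove convergence in norm for the three matrices on the right.

The third one is dominated by a fixed square-summable matrix, so it converges in the Hilbert--Schmidt norm.

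By Eq.\ (\ref{nodes}), the first one differs from its free value by at most
\[
\frac C{(1+|n-m|)^2}\Big\{\min\Big(1,\frac{1+|n-m|}\kappa\Big)+\frac1n+\frac1m\Big\}.
\]
The term with the minimum has norm $O(\kappa^{-1}\log\kappa)$ by Schur's test, and the rest is again a fixed square-summable matrix.

For the second one we use Eq.\ (\ref{Irho}) and Schur's test with the weight $n^{-1/2}$. Since $\int_0^\infty|1-\rho^2|^{-1/2}\rho^{-1/2}d\rho<\infty$, the entries with $\rho=k_m'/k_n$ outside a large compact subset of $(0,1)\cup(1,\infty)$ form a matrix of uniformly small norm. On that compact set $\mathcal R$ is uniformly continuous, and the remaining matrix converges in norm. This proves (i).

\subsection{Proof of (ii) and (iii)}

Keep only the $j$-th well in Eq.\ (\ref{qs}), and let $g'$ be $g$ or $g+1$. First order perturbation theory gives the ground state energy $-\kappa_j^2+g'(g'-1)x_j^{-2}+o(1)$. In the variable $\xi=\kappa_j(x-x_j)$, the normalized ground state $f$ converges to $2^{-1/2}\sech\xi$. The usual comparison argument outside the well gives
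\begin{equation}\label{agmon}
|f|+\kappa^{-1}|f'|\le C\kappa^{1/2}e^{-\kappa|x-x_j|/2}.
\end{equation}
So $f$ is an approximate eigenfunction of $H_{g'}(q_s)$, with error $O(e^{-c\kappa})$.

The level of the first well minus that of the second is $s+o(1)$ for $g'=g+1$, and is less than $-3$ for $g'=g$. For $s=\pm1$ the levels are thus separated, and the two lowest eigenfunctions agree with these single-well states up to $O(e^{-c\kappa})$ in $H^1$. The function $\phi_j$ lies in the $j$-th well. So does $\psi_j$ for $s=-1$, while it lies in the other well for $s=1$.

For states in different wells, Eq.\ (\ref{M}) shows that $M_{mn}$ is exponentially small. For two states in the $j$-th well, Eq.\ (\ref{double}) gives
\[
\kappa M_{mn}\to\frac{w'(x_j)}{16}\int_{\mathbb R^2}|\xi-\xi'|\sech^2\xi\,\sech^2\xi'\,d\xi\,d\xi'=\frac{w'(x_j)}4 .
\]
This proves (iii).

Finally, take a state of negative energy of one operator and a state of energy $k^2$ of the other. Then $|\omega|$ is comparable to $\kappa^2+k^2$. By Eqs.\ (\ref{bounds}) and (\ref{agmon}), $\int_{1/4}^1W^2\le C(\kappa^2+k^2)$. On $(0,\frac14]$ the first state solves the free equation and is exponentially small, so that $|W|\le C(1+kx)e^{-c\kappa}$ there. Integrating Eq.\ (\ref{I}) from $X=2\sqrt{g/|\omega|}$ to $1$, we obtain
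\[
|M_{mn}|\le\frac C{\kappa^2+k^2}+\frac{Ce^{-c\kappa}}{\kappa+k}.
\]
Summing the squares over the momenta in Eq.\ (\ref{nodes}) gives (ii). \qed

\begin{thebibliography}{99}

\bibitem{FMP} H.\ Falomir, M.\ A.\ Muschietti and P.\ A.\ G.\ Pisani, \emph{On the resolvent and spectral functions of a second order differential operator with a regular singularity}, J.\ Math.\ Phys.\ {\bf 45} (2004), 4560.

\bibitem{KLP} K.\ Kirsten, P.\ Loya and J.\ Park, \emph{Exotic expansions and pathological properties of $\zeta$-functions on conic manifolds}, arXiv:math/0511185.

\bibitem{GKM} J.\ B.\ Gil, T.\ Krainer and G.\ A.\ Mendoza, \emph{Dynamics on Grassmannians and resolvents of cone operators}, arXiv:0907.0023.

\bibitem{PT} J.\ P\"oschel and E.\ Trubowitz, \emph{Inverse Spectral Theory}, Academic Press (1987).

\bibitem{GR} J.-C.\ Guillot and J.\ V.\ Ralston, \emph{Inverse spectral theory for a singular Sturm--Liouville operator on $[0,1]$}, J.\ Differential Equations {\bf 76} (1988), 353.

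\bibitem{S} F.\ Serier, \emph{The inverse spectral problem for radial Schr\"odinger operators on $[0,1]$}, J.\ Differential Equations {\bf 235} (2007), 101.

\bibitem{B} G.\ Borg, \emph{Eine Umkehrung der Sturm--Liouvilleschen Eigenwertaufgabe}, Acta Math.\ {\bf 78} (1946), 1.

\bibitem{C} R.\ Carlson, \emph{A Borg--Levinson theorem for Bessel operators}, Pacific J.\ Math.\ {\bf 177} (1997), 1.

\bibitem{KST} A.\ Kostenko, A.\ Sakhnovich and G.\ Teschl, \emph{Inverse eigenvalue problems for perturbed spherical Schr\"odinger operators}, Inverse Problems {\bf 26} (2010), 105013.

\bibitem{RS} W.\ Rundell and P.\ E.\ Sacks, \emph{Reconstruction of a radially symmetric potential from two spectral sequences}, J.\ Math.\ Anal.\ Appl.\ {\bf 264} (2001), 354.

\bibitem{CS} R.\ Carlson and C.\ Shubin, \emph{Spectral rigidity for radial Schr\"odinger operators}, J.\ Differential Equations {\bf 113} (1994), 338.

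\bibitem{GGHN} D.\ Gobin, B.\ Gr\'ebert, B.\ Helffer and F.\ Nicoleau, \emph{On uniqueness of radial potentials for given Dirichlet spectra with distinct angular momenta}, preprint (2026).

\bibitem{M} V.\ A.\ Marchenko, \emph{Sturm--Liouville Operators and Applications}, Birkh\"auser (1986).

\bibitem{RyS} B.\ P.\ Rynne and B.\ D.\ Sleeman, \emph{The interior transmission problem and inverse scattering from inhomogeneous media}, SIAM J.\ Math.\ Anal.\ {\bf 22} (1991), 1755.

\bibitem{W} G.\ N.\ Watson, \emph{A Treatise on the Theory of Bessel Functions}, 2nd ed., Cambridge University Press (1944).

\end{thebibliography}

\end{document}
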